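\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\balpha}{\boldsymbol\alpha}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\bM}{\mathbf M}
\newcommand{\C}{\mathbf C}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[Reflexive modules and rational double points]{Reflexive Modules and Quotient Presentations of the Rational Double Points in Characteristic $p$}
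\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liedtke, Martin, and Matsumoto classified the rational double points that are quotients of a smooth germ by a finite group scheme, apart from some of type $D_n^r$, and showed that the group scheme is unique. We give a short proof. Uniqueness follows from purity. For the classification, we observe that a unipotent group scheme fixing the closed point gives an indecomposable reflexive module, so that its order is at most $6$.

The argument also settles the omitted cases, and it shows that the printed statement needs a correction for $E_8^1$ in characteristic $3$. We prove the corrected statement, and we prove the printed one under a weaker fixed point condition.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Rational double points}
Every complex rational double point (RDP) is a quotient of the plane by a finite subgroup of $\mathrm{SL}_2$. In characteristic $p\geq7$, this stays true if one allows linearly reductive group schemes \cite{Has,LS}. For $p\leq5$, Artin's list \cite{Artin} contains further singularities. Liedtke, Martin, and Matsumoto \cite{LMM} ask which of them are quotients by a finite group scheme, and whether that group scheme is unique. Their answer, the last theorem of the introduction of \cite{LMM}, is the subject of this article.

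\subsection{Quotient and non-quotient RDPs}
Let $Y=\Spec k[[u,v]]$, where $k$ is algebraically closed of characteristic $p>0$.

\begin{Definition}
A \emph{presentation} of a singularity $X$ is an action of a finite group scheme $G$ on $Y$, free outside the closed point, with $Y/G\cong X$. It is
\begin{enumerate}
\item \emph{very small} if the stabiliser of the closed point is all of $G$;
\item \emph{stepwise very small} if, for all subgroup schemes $N\lhd K\subseteq G$ with $N\neq K$, the action of $K/N$ on $Y/N$ is not free.
\end{enumerate}
\end{Definition}

Condition (1) is the definition of a quotient singularity in \cite{LMM}. It implies (2).

\begin{Theorem}\label{thm:A}
An RDP $X$ has a very small presentation exactly in the following cases:
\begin{enumerate}
\item $p\geq5$;
\item $p=3$, and $X$ is neither $E_8^0$ nor $E_8^1$;
\item $p=2$, and $X$ is $A_n$, $D_{4r}^r$, $D_{4n}^0$, $E_6^0$, $E_6^1$, $E_7^3$, $E_8^0$, $E_8^2$, or $E_8^4$.
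\end{enumerate}
The group scheme is determined by $X$ up to isomorphism.
\end{Theorem}

This differs from the statement in \cite{LMM} in two ways. First, the singularities $D_n^r$ with $2<4r<n$ are no longer excluded from the discussion. Second, \cite{LMM} lists $E_8^1$ in characteristic $3$ as a quotient by the group scheme $\bM_2$ of order $9$. That action exists, but it does not fix the closed point scheme-theoretically. It is constructed as a tower of two $\balpha_3$-quotients, each of which fixes a closed point, and this gives only condition (2). The same applies to the towers over $D_n^r$ in \cite[Section 9.6]{LMM}. With condition (2), we recover the printed statement word for word.

\begin{Theorem}\label{thm:B}
Let $X$ be an RDP that is not of type $D_n^r$ with $2<4r<n$. Then $X$ has a stepwise very small presentation if and only if it occurs in Theorem \ref{thm:A} or is $E_8^1$ in characteristic $3$. The group scheme is again determined by $X$.
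\end{Theorem}

As in \cite{LMM}, we make no claim about uniqueness of the action. We also leave the excluded $D_n^r$ open under condition (2).

\subsection{The method}
The proof in \cite{LMM} passes through the local Picard functor and Dieudonn\'e theory. It uses a case-by-case computation of local cohomology with coefficients in Witt vectors of length up to four, the classification of $\balpha_p$-quotient RDPs, and lists of group schemes of order $p^2$ and $p^3$.

Our proof of Theorem \ref{thm:A} needs none of this. Uniqueness holds for all surface singularities and takes one paragraph (Proposition \ref{prop:unique}). For the rest, the main point is that $\OO_Y$ is an \emph{indecomposable} $\OO_X$-module when $G$ is unipotent and fixes the closed point (Lemma \ref{lem:key}). By Artin and Verdier, its rank $|G|$ is then at most $6$. This leaves only $\balpha_p$ and group schemes of order $4$, which can be handled directly. Theorem \ref{thm:B} needs in addition Frobenius pullbacks of modules, the list of group schemes of order $p^2$, and one identity in $W_2$.

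The same modules give a computation-free proof of the finiteness theorem of \cite{LMM}, which we include as Theorem \ref{thm:C}.

\subsection{Earlier work}
Lemma \ref{lem:key} adapts Auslander's description of $\End(\OO_Y)$ as a skew group ring \cite{Aus}. Hara, Sawada, and Yasuda \cite{HSY} studied the reflexive modules arising from Frobenius sandwich RDPs. Comparing two presentations through their fibre product is familiar from canonical stacks, and uniqueness for linearly reductive $G$ is \cite[Theorem 8.1]{LRQ}. Lemma \ref{lem:alpha} is a substitute for Matsumoto's classification of $\balpha_p$-quotients \cite{Mat}. The invariant $ub+va$ used there, and the double cover in Section \ref{sec:move}, are modelled on \cite{ArtinWild}.

The actions in Section \ref{subsec:exist}, the statement of Lemma \ref{lem:mu2}, and the coordinates in Lemmas \ref{lem:X1} and \ref{lem:char3} come from \cite{LMM,Mat}. We prove all of these here, and no result of \cite{LMM} is assumed.

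\subsection*{Organisation}
Section \ref{sec:facts} states the classical results that we use. Section \ref{sec:modules} treats uniqueness and the bound on $|G|$. Theorem \ref{thm:A} is proved in Section \ref{sec:quot}, and Theorem \ref{thm:B} in Section \ref{sec:move}. Section \ref{sec:finite} is about finiteness.

\subsection*{Notations and Conventions}
We write $X=\Spec R$ for a complete normal surface germ with maximal ideal $\mm$ and punctured spectrum $U$. We put $S=k[[u,v]]$ and $\nn=(u,v)$, and $\dot Y$ is the punctured spectrum of $Y$. Reflexive $R$-modules are identified with vector bundles on $U$, and tensor products and pullbacks are taken there. Such modules satisfy Krull--Schmidt, and they are free if $R$ is regular. The \emph{universal cover} of $X$ is the normalisation of $X$ in the universal \'etale cover of $U$. For a hypersurface $f(x,y,z)=0$, the Tjurina ideal is $(f,f_x,f_y,f_z)$, and $\tau$ is its colength. As in \cite{LMM}, the co-index $r$ of $D_n^r$ is Artin's co-index plus $\frac12$ when $n$ is odd.

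\section{Rational double points in characteristic $p$}\label{sec:facts}

\begin{Fact}[\cite{Artin}; for (I), \cite{Has,LS}]\label{fact:artin}
Every RDP lies in one of five classes.
\begin{enumerate}
\item[(I)] $A_n$; $D_n$ for $p\geq3$; $E_6,E_7$ for $p\geq5$; $E_8$ for $p\geq7$. These have very small presentations by linearly reductive subgroup schemes of $\mathrm{SL}_2$. Their universal covers are smooth or of type $A$.
\item[(II)] $E_8^1$ for $p=5$; $E_6^1,E_7^1,E_8^2$ for $p=3$; $D_{4r}^r,E_6^1,E_7^3,E_8^2,E_8^4$ for $p=2$. Their universal covers are smooth.
\item[(III)] $E_7^0$ for $p=3$ and $E_6^0$ for $p=2$. Their universal covers are $E_6^0$ and $D_4^0$, respectively.
\item[(IV)] $D_n^r$ with $4r>n$ for $p=2$. Here $\pi_1(U)$ has even order, and the universal cover is singular of type $A$.
\item[(V)] $D_n^r$ with $n$ odd and $4r<n$ for $p=2$, and the singularities in the table below. Here $\pi_1(U)$ is trivial.
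\end{enumerate}
\end{Fact}
\[
\begin{array}{|c|l|l|c|}\hline
p&X&\text{equation}&\tau\\ \hline
5&E_8^0&z^2+x^3+y^5&10\\ \hline
3&E_6^0&z^2+x^3+y^4&9\\
3&E_8^0&z^2+x^3+y^5&12\\
3&E_8^1&z^2+x^3+y^5+x^2y^3&10\\ \hline
2&D_{2m}^0&z^2+x^2y+xy^m&4m\\
2&D_{2m}^r\ (0<2r<m)&z^2+x^2y+xy^m+xy^{m-r}z&4m-2r\\
2&E_7^0&z^2+x^3+xy^3&14\\
2&E_7^1&z^2+x^3+xy^3+x^2yz&12\\
2&E_7^2&z^2+x^3+xy^3+y^3z&10\\
2&E_8^0&z^2+x^3+y^5&16\\
2&E_8^1&z^2+x^3+y^5+xy^3z&14\\
2&E_8^3&z^2+x^3+y^5+y^3z&10\\ \hline
\end{array}
\]

\begin{Fact}[\cite{AV,AR}]\label{fact:AV}
Over an RDP in any characteristic, the non-free indecomposable reflexive modules correspond bijectively to the exceptional curves of the minimal resolution. The rank of a module is the multiplicity of its curve in the fundamental cycle. The Auslander--Reiten quiver is the doubled extended Dynkin diagram.
\end{Fact}

Thus the ranks are $1$ in type $A$, at most $2$ in type $D$, and at most $6$ in type $E$. There are three indecomposables of rank $2$ on $E_7$, and two on $E_8$.

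\begin{Fact}[{\cite[\S24]{Lipman}, see also \cite{GK}}]\label{fact:lipman}
The class group is $\ZZ/4$ for $D_n$ with $n$ odd, and $\ZZ/2$ for $E_7$. Let $h\in k[[s,t,y]]$ define a normal singularity.
\begin{enumerate}
\item If $h\equiv s^2+t^2y$ modulo $s(s,t,y)^2+(s,t,y)^4$, it is an RDP of type $D$.
\item If $h$ has initial form $s^2+y^3+yt^3$ when $s,t,y$ have weights $9,4,6$, it is an RDP of type $E_7$.
\end{enumerate}
\end{Fact}

\section{Local torsors and reflexive modules}\label{sec:modules}

Let $T\to U$ be a torsor under a finite group scheme $G$. Then $B=H^0(T,\OO_T)$ is a finite reflexive $R$-algebra with a $G$-action. We begin with the usual purity argument.

\begin{Lemma}\label{lem:purity}
If $B$ is a free $R$-module, for instance if $R$ is regular, then $\Spec B\to X$ is a $G$-torsor.
\end{Lemma}

\begin{proof}
The map $B\otimes_RB\to B\otimes_k\OO(G)$ is a map of free $R$-modules that is bijective over $U$. Hence it is bijective.
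\end{proof}

\subsection{Uniqueness of the group scheme}

\begin{Proposition}\label{prop:unique}
If $X=Y/G=Y'/G'$ are very small presentations, then $G\cong G'$.
\end{Proposition}

\begin{proof}
Let $Z$ be the spectrum of the ring of functions on $\dot Y\times_U\dot Y'$. It carries commuting actions of $G$ and $G'$. By Lemma \ref{lem:purity}, $Z\to Y$ is a $G'$-torsor and $Z\to Y'$ is a $G$-torsor. Choose $t\in Z(k)$. The closed fibre of $Z\to Y$ is the orbit $G't\cong G'$. It is $G$-stable because $G$ fixes the closed point of $Y$, so $Gt\subseteq G't$. By symmetry, $Gt=G't$. Thus $gt=\varphi(g)^{-1}t$ defines an isomorphism of schemes $\varphi\colon G\to G'$. It is a homomorphism because the actions commute.
\end{proof}

\subsection{The connected component}
For very small actions, the next lemma is essentially \cite[Proposition 6.9]{LRQ}.

\begin{Lemma}\label{lem:structure}
Let $X=Y/G$ be a stepwise very small presentation. Then $G=G^\circ\rtimes\pi_1(U)$, and $Y/G^\circ$ is the universal cover of $X$. Moreover, for some $e\geq0$,
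\begin{enumerate}
\item either $G^\circ\cong\bmu_{p^e}$, and it fixes the closed point,
\item or $G^\circ$ is unipotent with $\OO(G^\circ)\cong k[\theta]/(\theta^{p^e})$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The first assertion holds because $\dot Y$ is simply connected and $Y\to Y/G^\circ$ is a universal homeomorphism.

By freeness, $\Lie(G)\otimes\OO_Y\to\Theta_Y$ is the inclusion of a subbundle over $\dot Y$. If $\dim\Lie(G)$ were $2$, this map would be bijective on all of $Y$, and $G[F]$ would act freely. So $\dim\Lie(G)\leq1$, and $\OO(G^\circ)$ has the stated form. Frobenius embeds $G[F^{i+1}]/G[F^i]$ into a twist of $G[F]$. The non-trivial subquotients of this kind are therefore all $\balpha_p$ or all $\bmu_p$. In the first case $G^\circ$ is unipotent. In the second it is connected and linearly reductive, hence $\bmu_{p^e}$.

In the second case, $S$ is graded by $\ZZ/p^e$, and the degrees of homogeneous units form a subgroup $\Gamma$. The subring $\bigoplus_{i\in\Gamma}S_i$ is a torsor over $S_0$ under the quotient of $G^\circ$ with character group $\Gamma$. Hence $\Gamma=0$, which means that $G^\circ$ fixes the closed point.
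\end{proof}

\subsection{The rank bound}

\begin{Lemma}\label{lem:key}
Let $T\to U$ be a torsor under an infinitesimal unipotent group scheme $G$, and let $B=H^0(T,\OO_T)$. Let $H\subseteq G$ be the stabiliser of the closed point of $\Spec B$. Then $B\cong P^{\oplus[G:H]}$, where $P$ is an indecomposable $R$-module of rank $|H|$.
\end{Lemma}

\begin{proof}
Let $\Lambda=B\,\#\,kG$ be the skew group ring, where $kG$ is the dual of $\OO(G)$. The map $\Lambda\to\End_R(B)$ is bijective over $U$, since $T$ is a torsor. Both sides are reflexive, so it is bijective.

Let $\mathfrak o\subset B$ be the ideal of the orbit $G/H$ of the closed point. It is $G$-stable, and a power of it lies in $\mm B$. So $\mathfrak o\Lambda$ is a two-sided ideal contained in the radical of $\Lambda$. Modules over $\Lambda/\mathfrak o\Lambda$ are $G$-equivariant sheaves on $G/H$, that is, representations of $H$. As $H$ is unipotent, the only simple one is $B/\mathfrak o$, of dimension $[G:H]$. Thus $\End_R(B)$ modulo its radical is the algebra of square matrices of size $[G:H]$ over $k$. The claim follows from Krull--Schmidt.
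\end{proof}

\begin{Corollary}\label{cor:bound}
Let $X=Y/G$ be a stepwise very small presentation of an RDP, with $G\neq1$ infinitesimal and unipotent. Let $H$ be the stabiliser of the closed point. Then $p\leq|H|\leq6$, and $X$ is not of type $A$. If $X$ is of type $D_n$, then $|H|=2$ and $n$ is even.
\end{Corollary}

\begin{proof}
We have $H\neq1$, since the action is not free. Lemma \ref{lem:key} and Fact \ref{fact:AV} now give everything except the parity of $n$. For $L\in\Cl(X)$, the $S$-module $S\otimes L$ is reflexive of rank one, hence isomorphic to $S$. So $P\otimes L\cong P$. Taking determinants shows that $|H|$ kills $\Cl(X)$. This rules out $\Cl(X)=\ZZ/4$.
\end{proof}

\section{Quotient and non-quotient RDPs}\label{sec:quot}

\subsection{Technical preliminaries}
A very small action of $\balpha_p$ on $Y$ is a derivation $D=a\partial_u+b\partial_v$ such that $D^p=0$ and $I=(a,b)$ is $\nn$-primary. Since $a,b$ is a regular sequence,
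\begin{equation}\label{eq:dr}
Dr=0\quad\Longrightarrow\quad dr\in S\cdot(b\,du-a\,dv).
\end{equation}
Suppose that $w\in\nn$ satisfies $Dw=0$ and that $(w_u,w_v)$ is $\nn$-primary. Write $w^p=g(u^p,v^p)$. Then
\begin{equation}\label{eq:inv}
\begin{gathered}
S^D=k[[u^p,v^p,w]]\cong k[[x,y,z]]/(z^p-g(x,y)),\\
\tau=p\cdot\dim_k S/(w_u,w_v).
\end{gathered}
\end{equation}
Indeed, this hypersurface has an isolated singularity, so it is normal, and it has the same fraction field as $S^D$.

\begin{Lemma}\label{lem:alpha}
Let $R=S^D$ with $D$ as above.
\begin{enumerate}
\item Let $p=2$. Then $a,b\in\mm$, and $R=k[[u^2,v^2,w]]$ for some $w$ with $w^2\in\mm^3$. The Tjurina ideal is generated by squares. In particular, it is stable under partial derivatives, and $8\mid\tau$.
\item If $p=3$ and $R$ has multiplicity $2$, then $9\mid\tau$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) From $D^2=0$ we get $a,b\in\mm$. Put $w=ub+va$. Then $Dw=0$ and $w^2=u^2b^2+v^2a^2\in\mm^3$. By \eqref{eq:dr} applied to $a$ and $b$, the form $dw$ is a unit times $b\,du+a\,dv$. So $(w_u,w_v)=I$, and \eqref{eq:inv} applies. It follows that $a$ and $b$ are congruent modulo $w\in\nn I$ to elements of $k[[u^2,v^2]]$. By Nakayama's lemma, $I$ is generated by squares. Hence $(g_x,g_y)$ is generated by squares, and it contains $g$ because $w\in I$. The Tjurina ideal is therefore $(z^2,g_x,g_y)$. Its colength is divisible by $8$, since $k[[x,y,z]]$ is free of rank $8$ over its subring of squares.

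(2) If $I\subseteq\nn^2$, then $\mm\subseteq\nn^3$ by \eqref{eq:dr}. The ideal $\mm S$ would have multiplicity at least $9$, whereas its multiplicity is $3\cdot2$. So the linear part of $D$ is non-zero and nilpotent, and we may choose coordinates with $Du=v$. Then $b=D^2u\in\mm$. Put $w=v^2+ub$. Then $Dw=0$, and by \eqref{eq:dr} the form $dw$ is a unit times $b\,du-v\,dv$. So \eqref{eq:inv} gives $\tau=3\operatorname{ord}b(u,0)$ and $b=\phi(u^3,v^3)+w\psi$ with $\psi\in R$. Setting $v=0$ shows that $b(u,0)$ is a unit times $\phi(u^3,0)$. Its order is thus divisible by $3$.
\end{proof}

\subsection{The quotient RDPs}\label{subsec:exist}
Each derivation below satisfies $Du,Dv\in\nn$, $D^p=0$, and $Dw=0$. The quotient is read off from \eqref{eq:inv}.
\[
\begin{array}{|c|l|l|c|}\hline
p&D&w&Y/\balpha_p\\ \hline
5&v\partial_u+u^2\partial_v&v^2+u^3&E_8^0\\
3&v\partial_u+u^3\partial_v&v^2+u^4&E_6^0\\
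2&u^2\partial_u+v^{2n}\partial_v&u^2v+uv^{2n}&D_{4n}^0\\
2&v^4\partial_u+u^2\partial_v&u^3+v^5&E_8^0\\
2&v^2\partial_u+u^2\partial_v&u^3+v^3&D_4^0\\ \hline
\end{array}
\]
In the second row, $D$ commutes with $(u,v)\mapsto(-u,-v)$. The invariants of $\balpha_3\times\C_2$ are generated by $w$, $s=u^6$, and $t=u^3v^3$. They satisfy $t^2=s(w^3-s^2)$, which is $E_7^0$.

In the last row, $D$ commutes with $(u,v)\mapsto(\zeta u,\zeta^2v)$, where $\zeta$ is a primitive cube root of unity. The invariants of $\balpha_2\times\C_3$ are generated by $w$, $s=u^2v^2$, and $t=u^6$. They satisfy $t^2+s^3+w^2t=0$, which is $E_6^0$.

\subsection{Two obstructions in characteristic 2}
In this subsection, $p=2$.

\begin{Lemma}\label{lem:mu2}
The group scheme $\bmu_2\times\C_2$ has no very small action on $Y$.
\end{Lemma}

\begin{proof}
The $\bmu_2$-action is a $\ZZ/2$-grading, for which we may take $u$ and $v$ to be odd. Let $\sigma$ generate $\C_2$. The elements $a=\sigma u+u$ and $b=\sigma v+v$ are odd and $\sigma$-invariant, and $I=(a,b)$ is $\nn$-primary. Taylor expansion of $\sigma a=a$ gives $a_ua+a_vb\in I^2$. Since $a,b$ is a regular sequence, $a_u,a_v\in I$. As $a$ is odd, $a=ua_u+va_v\in\nn I$. Likewise $b\in\nn I$, so $I=0$, a contradiction.
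\end{proof}

We now consider five singularities, writing each equation as $f=z^2+x^2g_1+y^2g_2$:
\begin{equation}\label{eq:five}
\begin{array}{c|ccccc}
&E_7^0&E_7^1&E_7^2&E_8^1&E_8^3\\ \hline
g_1&x&x+yz&x&x&x\\
g_2&xy&xy&xy+yz&y^3+xyz&y^3+yz
\end{array}
\end{equation}

\begin{Lemma}\label{lem:X1}
Let $X$ be as in \eqref{eq:five}. Suppose $R=A^D$, where $A$ is a singular normal germ and $D$ is an $\balpha_2$-action that fixes the closed point and is free elsewhere. After rescaling $D$, there are $s,t\in\mm_A$ and $b\in\mm$ with
\[
Ds=x,\qquad Dt=y,\qquad z=ys+xt,\qquad t^2=g_1+y^2b.
\]
In particular, $x\equiv t^2$ and $z\equiv ys$ modulo $\mm_A^3$. Moreover,
\[
A=k[[s,t,y]]/(s^2+g_2+x^2b),
\]
and its tangent cone is $s^2=0$.
\end{Lemma}

\begin{proof}
We first show that $D(A)=\mm$. The inclusion $D(A)\subseteq\mm$ is clear. The $A$-module $\Hom_R(A,R)$ is generated by $D$, as one checks over $U$. Since $A\subseteq R^{1/2}$, every $R$-linear map $\varphi\colon R^{1/2}\to R$ therefore has $\varphi(1)\in D(A)$. Each $h\in k[[x,y,z]]$ is uniquely a sum $\sum c_\mu(h)^2\mu$ over the squarefree monomials $\mu$. As in Fedder's criterion \cite{Fed}, the rule $h^{1/2}\mapsto c_\mu(fh)$ defines such a map $\varphi$. For each of the five equations, $x$, $y$, and $z$ occur among the $c_\mu(f)$. Hence $D(A)=\mm$.

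Choose $s,t\in A$ with $Ds=x$ and $Dt=y$. Then $ys+xt$ is killed by $D$, so it equals $cz+\alpha x+\beta y$ with $c\in k$ and $\alpha,\beta\in R$. Replacing $s,t$ by $s+\beta,t+\alpha$, we get $ys+xt=cz$. If $c=0$, then $t=yt'$ with $t'\in A$, and $Dt'=1$, which is impossible. So we can rescale to get $c=1$.

Squaring gives $x^2(g_1+t^2)=y^2(g_2+s^2)$ in $R$. Thus $t^2=g_1+y^2b$ and $s^2=g_2+x^2b$ for some $b\in R$. Adding a constant multiple of $(x,y)$ to $(s,t)$, we arrange that $b\in\mm$.

Since $D(st)=z$, the elements $1,s,t,st$ generate $A$ over $R$. The relations show that $x,z\in\mm_A^2$, so $\mm_A=(s,t,y)$. They also express $x$ and $z$ as power series in $s,t,y$, and then $s^2+g_2+x^2b$ has initial form $s^2$. As $A$ is singular, this relation is its equation.
\end{proof}

\begin{Proposition}\label{prop:four}
No singularity in \eqref{eq:five} has a stepwise very small presentation by a unipotent infinitesimal group scheme of order $4$.
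\end{Proposition}

\begin{proof}
Suppose $G$ gives one, and let $A=S^{G[F]}$. This ring is singular by Lemma \ref{lem:purity}. So Lemma \ref{lem:X1} applies to the derivation $D$ of $A$ given by $G/G[F]\cong\balpha_2$. On the other hand, Lemma \ref{lem:alpha} gives $\mm_A=(u^2,v^2,w)$ with $w^2\in\mm_A^3$.

Write $\OO(G)=k[\theta]/(\theta^4)$, so that $\OO(G/G[F])=k[\theta^2]$. The coaction sends $u$ to $u+a\theta+\cdots$, where $a\in\mm_A$ by Lemma \ref{lem:alpha}. It therefore sends $u^2$ to $u^2+a^2\theta^2$, so $D(u^2)\in\mm_A^2$. Likewise $D(v^2)\in\mm_A^2$. Comparing tangent cones gives $w\in ks+\mm_A^2$, so $Dw\in kx+\mm_A^2=\mm_A^2$. Thus $D(\mm_A)\subseteq\mm_A^2$, which contradicts $Dt=y$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
Uniqueness is Proposition \ref{prop:unique}. Presentations exist for classes (I) and (II) by Fact \ref{fact:artin}, and for the other listed singularities by Section \ref{subsec:exist}.

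Now let $X=Y/G$ be a very small presentation of an RDP that is not listed. Then $X$ is in class (IV) or (V).

In class (IV), the germ $Y/G^\circ$ is singular of type $A$. By Lemma \ref{lem:structure} and Corollary \ref{cor:bound}, we have $G^\circ=\bmu_{2^e}$ with $e\geq1$. Its subgroup $\bmu_2$ has no automorphisms, so it commutes with any involution in $\pi_1(U)$. This contradicts Lemma \ref{lem:mu2}.

In class (V), the group scheme $G$ is connected. It is unipotent, because an RDP of the form $Y/\bmu_{p^e}$ is toric and hence of type $A$. So $|G|\leq6$ by Corollary \ref{cor:bound}. Three cases remain.

\emph{Characteristic $3$.} Here $G=\balpha_3$, and $X$ is $E_8^0$ or $E_8^1$. Then $\tau$ is $12$ or $10$, contradicting Lemma \ref{lem:alpha}.

\emph{Characteristic $2$, type $D$.} By Corollary \ref{cor:bound}, $G=\balpha_2$ and $X=D_{2m}^r$. Modulo $(x,z)$, the Tjurina ideal is $(y^m)$. By Lemma \ref{lem:alpha}, it contains the second derivatives of $f$. If $r>0$, then $f_{xz}=y^{m-r}$, which is impossible. If $r=0$, then $f_{xy}=my^{m-1}$, so $m$ is even. But then $X=D_{4n}^0$ is listed.

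\emph{Characteristic $2$, type $E$.} Here $X$ is one of \eqref{eq:five}, and $|G|$ is $2$ or $4$. Order $2$ is impossible because $8\nmid\tau$. Order $4$ is impossible by Proposition \ref{prop:four}. \qed

\section{Actions that move the closed point}\label{sec:move}

\subsection{Frobenius pullbacks}
The \emph{index} of a reflexive module $M$ is the least $j$ such that $F^{j*}M$ is free, or $\infty$ if there is none.

\begin{Lemma}\label{lem:index}
Let $X=Y/G$ be stepwise very small, with $G$ unipotent and infinitesimal of order $p^e$. Put $A_i=S^{G[F^{e-i}]}$ for $0\leq i\leq e$.
\begin{enumerate}
\item For $j\leq i$, we have $F^{j*}A_i\cong A_{i-j}^{\oplus p^j}$. The index of $A_i$ is $i$.
\item If $R\subseteq S'\subseteq R^{1/p^j}$ for a regular ring $S'$, then $e\leq j$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Over $U$, the ring $A_i$ defines a torsor under $G_i=G/G[F^{e-i}]$. Its pullback by $F^j$ is the torsor induced along $F^j\colon G_i\to G_i^{(p^j)}$, whose image is $G_{i-j}$. The regular representation of $G_i^{(p^j)}$ restricts to $p^j$ copies of that of $G_{i-j}$. This gives the isomorphism. By Lemma \ref{lem:purity}, $A_i$ is not free for $i>0$, and (1) follows. In (2), every reflexive module becomes free over $S'$, so it has index at most $j$.
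\end{proof}

\begin{Proposition}\label{prop:move}
Suppose that an RDP $X$ has a stepwise very small presentation that is not very small. Then $X$ is $E_8^1$ with $p=3$, or $D_n^r$ with $p=2$ and $2<4r<n$.
\end{Proposition}

\begin{proof}
The reduced subgroup of $G$ fixes the closed point, so $G^\circ$ does not. By Lemma \ref{lem:structure}, $G^\circ$ is unipotent of order $p^e$. We have $e\geq2$, since a non-free action of $\balpha_p$ fixes the closed point.

Consider the universal cover $Y/G^\circ$. It is singular by Lemma \ref{lem:purity}. By Corollary \ref{cor:bound}, it is neither of type $A$ nor of type $D_n$ with $n$ odd. It has no equation of the form $z^p=g(x,y)$, for then Lemma \ref{lem:index}(2) would apply with $S'=k[[x^{1/p},y^{1/p}]]$. This rules out every entry of the table in Section \ref{sec:facts} with co-index $0$. By Fact \ref{fact:artin}, it follows that $X=Y/G^\circ$. It remains to exclude $E_7^1$, $E_7^2$, $E_8^1$, and $E_8^3$ for $p=2$.

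For these, Proposition \ref{prop:four} gives $e\geq3$. Write $S\cong P^{\oplus[G:H]}$ as in Lemma \ref{lem:key}. Since $|H|\leq4$, we have $H\subseteq G[F^{e-1}]$. So $H$ is also the stabiliser for the presentation of $X_1=\Spec A_1$ by $G[F^{e-1}]$. Lemma \ref{lem:X1} gives the equation of $X_1$.

\emph{Step 1: $|H|=2$ for $E_7^1$, $E_7^2$, and $E_8^1$.} In the first two cases, $g_2$ is $t^2y$ or $t^2y+sy^2$ modulo terms of order $4$. So $X_1$ is of type $D$ by Fact \ref{fact:lipman}, and Corollary \ref{cor:bound} applies.

For $E_8^1$, define elements of $S'=k[[u',v']]$ implicitly by
\[
x=u'^2+y^3u',\qquad y=v'^2+xyv',\qquad z=xu'+y^2v'.
\]
Then $z^2=x^3+y^5+xy^3z$. As $S'$ has rank $4$ over $k[[x,y]]$, it has rank $2$ over $R$. The reflexive tensor product of $S$ and $S'$ is free over each of them. Hence $P$ is a summand of $S'$, and $|H|=2$.

\emph{Step 2: these three cases do not occur.} By Lemma \ref{lem:key}, each $A_i$ with $i\geq1$ is a sum of copies of one indecomposable module $P_i$ of rank at least $2$. By Lemma \ref{lem:index}, $P_i$ has index $i$ and is a summand of a Frobenius pullback of $P$. So $P_1,P_2,P_3$ are indecomposable of rank $2$ and have different indices.

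On $E_8$, there are only two indecomposables of rank $2$. On $E_7$, there are three. Twisting by the non-trivial class $L\in\Cl(X)$ is an automorphism of the Auslander--Reiten quiver that moves $R$. It is therefore the reflection of $\widetilde E_7$, which exchanges two of the three. These two have the same index, because $F^*L=L^{\otimes2}$ is trivial. In both cases we have a contradiction.

\emph{Step 3: $E_8^3$ does not occur.} Give $s,t,y$ the weights $9,4,6$. Then $x$ and $z$ have initial forms $t^2$ and $t^3$, and the equation of $X_1$ has initial form $s^2+y^3+yt^3$. So $X_1$ is of type $E_7$. It has a stepwise very small presentation by a connected unipotent group scheme of order at least $4$. Thus it is $E_7^0$, $E_7^1$, or $E_7^2$, and we have excluded all three.
\end{proof}

\subsection{Characteristic 3}
Let $p=3$ and $f=z^2+x^3+y^3g$, where $g=y$ for $E_6^0$ and $g=x^2+y^2$ for $E_8^1$. Cover $U$ by $U_1=\{y\neq0\}$ and $U_2=\{z\neq0\}$. The socle of $H^1(U,\OO_U)$ is spanned by the class of $\varepsilon=x^2/(yz)$. From $x^6=(z^2+y^3g)^2$ we obtain
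\begin{equation}\label{eq:eps}
\varepsilon^3=e_1-e_2,\qquad e_1=\frac z{y^3},\qquad e_2=\frac gz-\frac{y^3g^2}{z^3}.
\end{equation}
An $\balpha_3$-torsor over $U$ has a class in $H^1(U,\OO_U)[F]$, which vanishes if and only if the torsor extends to $X$.

\begin{Lemma}\label{lem:char3}
\begin{enumerate}
\item $H^1(U,\OO_U)[F]=k\varepsilon$. For $E_8^1$, the class $\varepsilon$ is not in the image of $F$.
\item For $E_6^0$, the normalisation of $R$ in an $\balpha_3$-torsor with non-zero class is regular.
\item For $E_8^1$, the normalisation of $R$ in the extension $s^3=e_1$ is $E_6^0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Write each $h\in k[[x,y,z]]$ as $\sum c_\mu(h)^3\mu$, where $\mu$ runs over the monomials with exponents at most $2$. Frobenius on $H^1(U,\OO_U)=H^2_\mm(R)$ is Matlis dual to the map $\Phi(h)=c_{x^2y^2z^2}(f^2h)$, whose image is generated by the $c_\mu(f^2)$; see \cite{Fed}. Expanding
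\[
f^2=z^4+2z^2(x^3+y^3g)+(x^3+y^3g)^2
\]
shows that this image contains $x,y,z$. So the kernel of $F$ lies in the socle, and it contains $\varepsilon$ by \eqref{eq:eps}. The expansion also gives $\Phi(1)=0$. Hence the image of $F$ is orthogonal to $1\in R$, and $\varepsilon$ is not.

(2) and (3). After rescaling, a torsor with non-zero class is given over $U_1$ by $s^3=e_1+b$ with $b\in\mm$. The elements $u=ys$ and $v=-(x+u^2)/y$ satisfy
\[
x=-u^2-yv,\qquad z=u^3-by^3,\qquad v^3=g+bz-b^2y^3.
\]
In particular, they are integral over $R$. If $g=y$, these relations show that $u,v$ generate the maximal ideal of $R[u,v]$, which proves (2). If $g=x^2+y^2$ and $b=0$, then $R[u,v]$ has the equation
\[
v^3=y^2+(u^2+yv)^2=(1+v^2)\Bigl(y+\frac{u^2v}{1+v^2}\Bigr)^2+\frac{u^4}{1+v^2},
\]
which defines $E_6^0$.
\end{proof}

Let $\bM_2$ be the kernel of $F-V$ on $W_2$, where $(F-V)(s,t)=(s^3,t^3-s)$.

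\begin{Proposition}\label{prop:M2}
For $p=3$, the singularity $E_8^1$ has a stepwise very small presentation by $\bM_2$, and by no other group scheme.
\end{Proposition}

\begin{proof}
In $W_2$, we have $[e_1]-[e_2]=[\varepsilon^3]+Vc$ with $c=e_1^2e_2-e_1e_2^2$. Since $g^2\equiv2x^2y^2$ modulo $(y^3,z)$,
\[
c\equiv-\frac{2g^2}{y^3z}\equiv-\varepsilon\pmod{R[1/y]+R[1/z]}.
\]
Hence $(F-V)[\varepsilon]=(e_1,b_1)-(e_2,b_2)$ for some $b_i\in\OO(U_i)$. The equations
\[
s_i^3=e_i,\qquad t_i^3=s_i+b_i
\]
therefore define $\bM_2$-torsors over the $U_i$, which glue by translation by $[\varepsilon]$. The resulting torsor factors as a tower $T_2\to T_1\to U$ of $\balpha_3$-torsors. Let $A_j=H^0(T_j,\OO)$.

The form $de_1=de_2=dz/y^3=-(x\,dx+y\,dy)/z$ has no zero on $U$, because $x,z$ are coordinates on $U_1$ and $x,y$ are coordinates on $U_2$. So $T_1$ is regular, and $A_1$ is $E_6^0$ by Lemma \ref{lem:char3}(3). The $\balpha_3$-action on $T_1$ is a derivation $D$ with $Ds_i=1$. Thus $D(s_i+b_i)=1$, and $T_2$ is regular as well.

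As $\varepsilon\neq0$, the torsor $T_1$ does not extend to $X$, so $D(A_1)\subseteq\mm_{A_1}$. If $T_2$ extended to $\Spec A_1$, some $h\in A_1$ would differ from $s_i+b_i$ by a cube. Then $Dh=1$, which is impossible. By Lemma \ref{lem:char3}(2), the ring $A_2$ is regular. This is the required presentation.

Let $G$ give any stepwise very small presentation. It is connected and unipotent by Lemma \ref{lem:structure}. Since $R\subseteq A_2\subseteq R^{1/9}$, Lemma \ref{lem:index} gives $|G|\leq9$, and Theorem \ref{thm:A} rules out $|G|=3$. A unipotent group scheme of order $p^2$ and height $2$ is $\balpha_{p^2}$ or $\bM_2$ \cite{Oort,Wang}. If $G=\balpha_9$, its torsor has a class $\xi\in H^1(U,\OO_U)$. Then $F\xi$ is the class of the intermediate $\balpha_3$-torsor, so it is a non-zero multiple of $\varepsilon$. This contradicts Lemma \ref{lem:char3}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
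Proposition \ref{prop:M2} deals with $E_8^1$ in characteristic $3$. For every other $X$ under consideration, Proposition \ref{prop:move} shows that all stepwise very small presentations are very small. So Theorem \ref{thm:A} applies.
\end{proof}

\section{Finiteness}\label{sec:finite}

In \cite{LMM}, the module below is identified with the Dieudonn\'e module of the (loc,loc)-part of the local Picard functor, and its finiteness is read off from explicit tables. The second half of our argument uses the link between Cartier operators and extension of differential forms, for which see \cite{Kaw}.

\begin{Theorem}\label{thm:C}
For an RDP, the $W(k)$-module
\[
M=\varinjlim_{m,n}H^2_\mm(X,W_n\OO_X)[F^m]
\]
has finite length.
\end{Theorem}

\begin{proof}
We have $H^2_\mm(X,W_n\OO_X)=H^1(U,W_n\OO_U)$. It suffices to show that $F$ is nilpotent on $M$ and that $M[F]$ has finite length.

Let $N$ be the largest finite index among the finitely many indecomposable reflexive modules. A class $\xi\in H^1(U,W_n\OO_U)[F^m]$ comes from a torsor $T$ under $W_n[F^m]$. Since $F^{m*}T$ is trivial, the module $H^0(T,\OO_T)$ has finite index, hence index at most $N$. By Lemma \ref{lem:purity}, $F^{N*}T$ extends to $X$. So $F^N\xi$ comes from $H^1(X,W_n\OO_X)=0$. Thus $F^NM=0$.

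Let $Z\to X$ be the minimal resolution. On $Z$, there is Serre's exact sequence
\[
0\to W_n\OO_Z\xrightarrow{F}W_n\OO_Z\to B_n\Omega^1_Z\to0,
\]
and $\Omega^1_Z/B_n\Omega^1_Z$ is locally free over $\OO_Z^{p^n}$ \cite[0.2.2, I.3.11]{Ill}. By rationality, $H^1(Z,W_n\OO_Z)=0$. So $W_n(R)$ surjects onto $H^0(Z,B_n\Omega^1)$, and
\[
H^1(U,W_n\OO_U)[F]\cong\frac{H^0(U,B_n\Omega^1)}{H^0(Z,B_n\Omega^1)}\hookrightarrow\frac{H^0(U,\Omega^1)}{H^0(Z,\Omega^1)}.
\]
These maps are semilinear, and the second is injective because $\Omega^1_Z/B_n\Omega^1_Z$ is torsion-free. The last space is finite-dimensional and does not depend on $n$. Hence $M[F]$ has finite length.
\end{proof}

\end{document}
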